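\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\labelenumi{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{Necessary and sufficient conditions for profile decomposition\\ in the critical embedding of function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bahouri, Cohen and Koch obtained a profile decomposition for a critical embedding $X\subset Y$ from three hypotheses: wavelets are unconditional in both spaces, $X$ has a Fatou property, and the error $\gamma_M$ made in $Y$ by keeping the $M$ largest coefficients tends to zero uniformly on the unit ball of $X$. We prove that $\gamma_M\to0$ is necessary and sufficient as soon as wavelets are unconditional in one of the two spaces. For Banach spaces with no unconditionality at all, $\gamma_M=O(M^{-1/3})$ is sufficient, and this bound cannot be relaxed by any factor tending to infinity. The decomposition can fail with $\gamma_M\to0$ even in uniformly convex and uniformly smooth spaces. We also characterize, with no hypothesis on bases, the embeddings that have stable decompositions. Finally we decide all embeddings between Besov, Triebel-Lizorkin, Lorentz-Sobolev and $BV$ type spaces, which proves two conjectures of the above authors.
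\end{abstract}

\section{Introduction}

The Sobolev embedding $\dot H^s(\R^d)\subset L^q(\R^d)$, with $0<s=d/2-d/q$, is invariant under translations and dilations, and therefore is not compact. G\'erard \cite{Ge} showed that there is no other obstruction: after extraction, a bounded sequence is a sum of translated and dilated copies of fixed profiles, plus a remainder which is small in $L^q$. Solimini \cite{So} had proved such a result for $\dot W^{1,p}$, and Jaffard \cite{Ja} used wavelets to treat $\dot H^{s,p}$.

Bahouri, Cohen and Koch \cite{BCK} extended the wavelet method to a general pair $X\subset Y$ of spaces with the same scaling. They require a wavelet basis which is unconditional in both spaces, uniform convergence of nonlinear approximation (their Assumption 1), and a Fatou property of $X$ (their Assumption 2). They conjecture that there is no decomposition for $\dot B^s_{p,a}\subset\dot B^t_{q,a}$, nor for $\dot B^s_{p,a}\subset L^{q,a}$. The later results closest to ours are the following.
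\begin{itemize}
\item Tintarev \cite{T2} observed that cocompactness is necessary for a decomposition whose profiles are weak limits. He showed that it follows from Assumption 1, gave a conditional converse, and noted that it fails for Besov spaces with the same fine index.
\item Solimini and Tintarev \cite[Theorem 2.6]{ST} obtained a decomposition, with a series converging in $X$, when $X$ is uniformly convex, uniformly smooth and satisfies Opial's condition. See also \cite{T1,Ok}, and \cite{DS} for the different forms of the remainder.
\item Adimurthi and Tintarev \cite{AT} treated $BV\subset L^{d/(d-1)}$, and Zhao \cite{Zh} extended this to Lorentz targets. In \cite{AT} it is left open which non-reflexive spaces admit a decomposition.
\end{itemize}
These existence theorems give sufficient conditions. Our aim is to find conditions which are also necessary, and to determine how far unconditionality can be dispensed with.

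\subsection{Wavelet expansions}

We fix $d\ge1$ and $r\in\R$. We work with complex tempered distributions modulo polynomials, that is, in the dual $\cS_0'$ of the space $\cS_0$ of Schwartz functions with all moments zero. Weak convergence, written $\rightharpoonup$, always means convergence in $\cS_0'$. Let $G$ be the group of operators
$$
g_{(j,x)}f=2^{rj}f(2^j\cdot-x),\qquad j\in\Z,\ x\in\R^d.
$$
For $\la=(j,k)\in\nabla:=\Z\times\Z^d$ we write $f_\la=g_\la f$. Let $\psi=(\psi^e)_{1\le e<2^d}$ be Meyer's orthonormal wavelets \cite{Me}. They belong to $\cS_0$ and have spectrum in $\{2\pi/3\le|\xi|_\infty\le8\pi/3\}$. We expand
$$
f=\sum_{\la\in\nabla}d_\la\psi_\la,\qquad d_\la=d_\la(f)=\langle g_\la^{-1}f,\psi\rangle,
$$
where $d_\la$ is a vector and the sum over $e$ is implicit. For finite $E\subset\nabla$ we set $P_Ef=\sum_{\la\in E}d_\la\psi_\la$. For $0<p,a\le\infty$, the Besov space $b_{p,a}:=\dot B^{d/p-r}_{p,a}$ has the equivalent quasi-norm
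$$
\Big(\sum_j\Big(\sum_k|d_{(j,k)}|^p\Big)^{a/p}\Big)^{1/a},
$$
see \cite{Me,FJ,K2}. We denote it by $\|f\|_{\ell^p}$ when $a=p$. Translations and normalized dilations are uniformly bounded for each of these quasi-norms. We set $B=b_{\infty,\infty}$ and let $B_0$ be the subspace where $d_\la\to0$. On a closed ball of $B$, the weak topology is that of convergence of each coefficient, and is compact and metrizable.

Let $(d_m^*)_{m>0}$ be the non-increasing rearrangement of the $|d_\la|$. For $f\in B_0$, the nonlinear projector is $Q_Mf=P_{E_M}f$, where $E_M$ indexes $M$ largest coefficients. We shall use Stechkin's inequality
\begin{equation}\label{stech}
\|f-Q_Mf\|_{\ell^q}\le(M+1)^{1/q-1/p}\|f\|_{\ell^p},\qquad p<q.
\end{equation}

A {\it homogeneous space} is a quasi-Banach space $X$, continuously embedded in $\cS_0'$, which contains the wavelets and on which $G$ acts isometrically. By the Aoki-Rolewicz theorem we may assume that $\|\cdot\|_X^\rho$ is subadditive for some $0<\rho\le1$. Invariance then gives
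\begin{equation}\label{minmax}
c\|f\|_{\ell^\infty}\le\|f\|_X\le C\|f\|_{\ell^\rho}.
\end{equation}
We say that wavelets are {\it unconditional} for $X$ if the $P_E$ are uniformly bounded on $X$; their span need not be dense. We say that $X$ has the {\it Fatou property} if it contains the weak limits of its bounded sequences. When wavelets form an unconditional basis of $X$, this is Assumption 2 of \cite{BCK}.

\subsection{Main results}

Let $X\subset Y$ be homogeneous spaces, and let $Y_0\subset B_0$ be the closed span of the wavelets in $Y$. Two index sequences $(j(n),k(n))$ and $(j'(n),k'(n))$ in $\nabla$ are {\it orthogonal} if
$$
|j(n)-j'(n)|+|k(n)-2^{j(n)-j'(n)}k'(n)|\to+\infty.
$$
A {\it profile decomposition} of $(u_n)$ in $Y$ consists of profiles $\phi^l\in Y$ and pairwise orthogonal index sequences $\la_l(n)$ such that
\begin{equation}\label{dec}
u_n=\sum_{l=1}^L\phi^l_{\la_l(n)}+r_{n,L},\qquad\lim_{L\to\infty}\limsup_{n\to\infty}\|r_{n,L}\|_Y=0.
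\end{equation}
The embedding {\it admits decompositions} if every bounded sequence in $X$ has a subsequence with such a decomposition. It is {\it cocompact} if every bounded sequence in $X$ which tends to $0$ in $B$ also tends to $0$ in $Y$. We introduce
$$
\gamma_M=\sup_{\|f\|_X\le1}\|f-Q_Mf\|_Y,\qquad
\sigma_M=\sup_{\|f\|_X\le1}\inf_h\|f-h\|_Y,\qquad
\delta_M=\sup_{\|f\|_X\le1}d^*_{M+1}(f),
$$
where $h$ runs over the functions with at most $M$ non-zero coefficients. In $\gamma_M$ all choices of $E_M$ are allowed, and $\gamma_M=\infty$ if $X\not\subset B_0$. Clearly $\delta_M\le C\sigma_M\le C\gamma_M$. Assumption 1 of \cite{BCK} is that $\gamma_M\to0$.

\begin{theorem}\label{main}
Assume that wavelets are unconditional for at least one of the homogeneous spaces $X\subset Y$. The following are equivalent.
\begin{enumerate}
\item The embedding admits decompositions with profiles in $Y_0$.
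\item $\gamma_M\to0$.
\item $\sigma_M\to0$ and the embedding is cocompact.
\end{enumerate}
In that case the index sequences can be chosen so that $\sum_l\phi^l_{\la_l(n)}$ converges in $Y$, unconditionally and uniformly in $n$, and $u_n-\sum_l\phi^l_{\la_l(n)}\to0$ in $Y$. The profiles of all bounded sequences belong to $X$ if and only if $X$ has the Fatou property.
\end{theorem}

In the setting of \cite{BCK} one has $Y=Y_0$, so both assumptions made there are necessary.

For the classical spaces the answer depends on two indices only. With $s=d/p-r$, we assign a {\it type} to each of the following spaces.
$$
\begin{array}{lll}
\text{space}&\text{range}&\text{type}\\ \hline
\dot B^s_{p,a}&0<p,a\le\infty&(p,a)\\
\dot F^s_{p,a}&0<p,a\le\infty&(p,p)\\
(-\Delta)^{-s/2}L^{p,a}&1<p<\infty,\ 0<a\le\infty&(p,a)\\
\dot{BV}^m&d\ge2,\ p=1,\ m=s\in\{1,2,\dots\}&(1,1)
\end{array}
$$
Here $\dot{BV}^m$ consists of the $f$ such that $D^mf$ is a finite measure. The table contains the Lebesgue and Sobolev spaces with $1<p<\infty$, the Hardy and H\"older spaces, and $BMO$.

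\begin{theorem}\label{class}
Let $X\subset Y$ be spaces from the table, of types $(p,\alpha)$ and $(q,\beta)$. The embedding admits decompositions with profiles in $X$ if and only if $p<q$ and $\alpha<\beta$. In that case
$$
\theta_*=\min\Big\{\frac1p-\frac1q,\ \frac1\alpha-\frac1\beta\Big\}
$$
is the supremum of the $\theta$ for which one can always achieve $\limsup_n\|r_{n,L}\|_Y=O(L^{-\theta})$.
\end{theorem}

Our remaining results assume no unconditionality of the wavelets. We call \eqref{dec} {\it stable} if its profiles lie in $X\cap B_0$ and
$$
\sup_{F\text{ finite}}\ \limsup_{n\to\infty}\Big\|\sum_{l\in F}\phi^l_{\la_l(n)}\Big\|_X<\infty.
$$
The remainder then stays bounded in $X$. We say that $(u_n)$ has the {\it limit $\phi$ along $\la(n)$} if $g_{\la(n)}^{-1}u_n\rightharpoonup\phi$. We call $X$ {\it asymptotically unconditional} if there is a constant $D$ with the following property. Whenever a sequence in the unit ball of $X$ has limits $\phi^1,\dots,\phi^L$ along pairwise orthogonal $\la_1(n),\dots,\la_L(n)$, these limits belong to $X$ and
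\begin{equation}\label{AU}
\limsup_{n\to\infty}\Big\|\sum_{l=1}^L\phi^l_{\la_l(n)}\Big\|_X\le D.
\end{equation}

\begin{theorem}\label{stab}
An embedding of homogeneous spaces $X\subset Y$ admits stable decompositions if and only if $X$ is asymptotically unconditional, $\delta_M\to0$, and the embedding is cocompact. If $X$ is a Banach space of finite cotype, the second condition follows from the first, and the series $\sum_l\phi^l_{\la_l(n)}$ can be made to converge in $X$, unconditionally and uniformly in $n$.
\end{theorem}

With $Y=B$, this answers the question of \cite{AT} for homogeneous Banach spaces of finite cotype and profiles in $B_0$. It remains to ask whether Assumption 1 is sufficient by itself. The answer depends on the rate, and the critical rate can be found exactly.

\begin{theorem}\label{third}
\begin{enumerate}
\item If $X\subset Y$ are homogeneous Banach spaces and $\gamma_M=O(M^{-1/3})$, then all the conclusions of Theorem \ref{main} hold.
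\item For every sequence $\xi_M\to+\infty$, there are homogeneous Banach spaces $X\subset Y$ such that $X$ has the Fatou property, $\gamma_M=O(\xi_MM^{-1/3})$, and the embedding does not admit decompositions with profiles in $B_0$.
\end{enumerate}
\end{theorem}

The spaces in (ii) are only required to be invariant under $G$. Our last example has a slower rate, but it has the full scaling invariance assumed in \cite{BCK}. It also shows that Opial's condition cannot be removed from \cite[Theorem 2.6]{ST}.

\begin{theorem}\label{convex}
There are uniformly convex and uniformly smooth homogeneous spaces $X\subset Y=Y_0$, on which all the maps $f\mapsto h^rf(h\cdot)$, $h>0$, are isometries, such that $\gamma_M\to0$ and the embedding does not admit decompositions.
\end{theorem}

\subsection{Layout}

We construct the decomposition and prove Theorem \ref{main} in \S2. The classical spaces are treated in \S3 and stability in \S4. Theorems \ref{third} and \ref{convex} are proved in \S5 and \S6.

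\section{Construction of the decomposition and proof of Theorem \ref{main}}

All our existence results rest on the quantity
$$
\omega_M=\sup_{\|f\|_X\le1}\ \inf_{\#E\le M}\ \sup_{E'\supset E\text{ finite}}\|f-P_{E'}f\|_Y.
$$

\begin{prop}\label{constr}
Let $X\subset Y$ be homogeneous spaces with $\omega_M\to0$, and let $\|u_n\|_X\le K$. Then a subsequence has a decomposition with profiles in $Y_0$ and
$$
\limsup_{n\to\infty}\|r_{n,L}\|_Y\le K\omega_{\lceil L/4\rceil}.
$$
Its series can be made to converge as in Theorem \ref{main}.
\end{prop}

\begin{proof}
The grouping of coefficients follows \cite{Ja,BCK}. The difference is that the profiles are obtained from a Cauchy criterion in $Y$.

\step{Step 1: extraction.} For $i\ge0$ choose $E_{n,i}$, with at most $2^i$ elements, such that $\|u_n-P_Eu_n\|_Y\le K\omega_{2^i}+1/n$ for all finite $E\supset E_{n,i}$. Choose distinct indices $\la(m,n)$, $m>0$, such that those with $m<2^{i+1}$ cover $E_{n,i}$. The operator $g_{\la'}^{-1}g_\la$ has parameters $(j-j',k-2^{j-j'}k')$, and these take finitely many values in any bounded set. After a diagonal extraction we may thus assume that $d_{\la(m,n)}(u_n)\to d_m$ for each $m$, and that for each pair $m,m'$ either $\la(m,n)$ and $\la(m',n)$ are orthogonal, or $g_{\la(m',n)}^{-1}g_{\la(m,n)}$ is eventually constant. For every finite set $A$ containing all $m<2^{i+1}$, we have
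\begin{equation}\label{A}
\limsup_{n\to\infty}\Big\|u_n-\sum_{m\in A}d_m\psi_{\la(m,n)}\Big\|_Y\le K\omega_{2^i}.
\end{equation}

\step{Step 2: approximate profiles.} The second alternative is an equivalence relation. Number its classes $C_1,C_2,\dots$ in the order of their least elements $m_l$, and set $\la_l(n)=\la(m_l,n)$. If there are finitely many classes, complete with zero profiles and further orthogonal sequences. For $m\in C_l$ there is $h_m\in G$ such that $g_{\la(m,n)}=g_{\la_l(n)}h_m$ for large $n$. The function
$$
\phi^{l,M}=\sum_{m\in C_l,\ m\le M}d_m\,h_m\psi
$$
belongs to $\cS_0\subset Y_0$. For large $n$ it satisfies $\phi^{l,M}_{\la_l(n)}=\sum_{m\in C_l,\,m\le M}d_m\psi_{\la(m,n)}$.

\step{Step 3: exact profiles.} Let $M'>M\ge2^{i+1}$. Apply \eqref{A} to $\{1,\dots,M\}$ and to its union with $C_l\cap(M,M']$. By invariance,
$$
\|\phi^{l,M'}-\phi^{l,M}\|_Y\le2^{1/\rho}K\omega_{2^i}.
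$$
Hence $\phi^{l,M}$ converges in $Y$ to some $\phi^l\in Y_0$. Given $L$, let $i$ be the largest integer with $2^{i+1}\le L+1$, so that $2^i>L/4$. For a finite set $F\supset\{1,\dots,L\}$, apply \eqref{A} to $A=\bigcup_{l\in F}C_l\cap[1,M]$ and let $M\to\infty$. This gives
\begin{equation}\label{F}
\limsup_{n\to\infty}\Big\|u_n-\sum_{l\in F}\phi^l_{\la_l(n)}\Big\|_Y\le K\omega_{\lceil L/4\rceil}.
\end{equation}

\step{Step 4: summing the series.} This step is a form of the routing procedure of \cite{DS}. By \eqref{F} there are $L_1<L_2<\cdots$ and integers $n_i$ such that
\begin{equation}\label{blocks}
\Big\|\sum_{l\in F}\phi^l_{\la_l(n)}\Big\|_Y\le2^{-i}\qquad\text{for }F\subset(L_i,L_{i+1}],\ n\ge n_i.
\end{equation}
For $l\in(L_i,L_{i+1}]$ and $n<n_i$, replace $\la_l(n)$ by $\la_l(n_i)$. This changes finitely many terms of each index sequence and makes \eqref{blocks} true for all $n$. The series then converges unconditionally and uniformly, and its sum differs from $u_n$ by $o(1)$ in $Y$.
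\end{proof}

For the converse we need to identify the profiles. Note that
\begin{equation}\label{weak}
\phi\in B_0,\quad|j_n|+|x_n|\to\infty\quad\Longrightarrow\quad g_{(j_n,x_n)}\phi\rightharpoonup0.
\end{equation}
This is clear for a wavelet, and follows by density in general.

\begin{lemma}\label{unique}
Let \eqref{dec} be a decomposition in $B$ with profiles in $B_0$.
\begin{enumerate}
\item The limit of $(u_n)$ along $\la_l(n)$ is $\phi^l$.
\item If $(u_n)$ has a limit $\phi\ne0$ along $\mu(n)$, then for some $l$ one has $\phi_{\mu(n)}=\phi^l_{\la_l(n)}$ on a subsequence.
\item Given a second such decomposition of $(u_n)$, there is, on a subsequence, a bijection between the non-zero terms of the two, such that corresponding terms are equal for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply $g^{-1}_{\la_l(n)}$ to \eqref{dec}, use \eqref{weak}, and let $L\to\infty$. This proves (i). In the same way the limit is $0$ along a sequence orthogonal to all the $\la_l(n)$. Thus in (ii), some $g_{\mu(n)}^{-1}g_{\la_l(n)}$ equals a constant $h$ on a subsequence, and then $\phi=h\phi^l$. For (iii), use (ii) in both directions with a diagonal extraction. The correspondence is one-to-one because, by \eqref{weak}, non-zero terms with orthogonal index sequences are different for large $n$.
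\end{proof}

\begin{lemma}\label{nec}
If $X\subset Y$ admits decompositions with profiles in $B_0$, it is cocompact. If the profiles are in $Y_0$, then also $\sigma_M\to0$.
\end{lemma}

\begin{proof}
If $u_n\to0$ in $B$, the profiles of any subsequence vanish by Lemma \ref{unique}. So every subsequence has a further subsequence tending to $0$ in $Y$, which proves cocompactness.

If $\sigma_M\not\to0$, there are $\e>0$ and $u_n$ in the unit ball of $X$ whose distance in $Y$ to the $n$-term sums exceeds $\e$. Decompose a subsequence, take $L$ large, and approximate $\phi^1,\dots,\phi^L$ by finite wavelet sums $\varphi^l$. For large $n$, the function $v_n=\sum_{l\le L}\varphi^l_{\la_l(n)}$ is then as close to $u_n$ in $Y$ as we wish. It is bounded in $\ell^{\rho/2}$, so \eqref{stech} and \eqref{minmax} give $\|v_n-Q_nv_n\|_Y\to0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
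Lemma \ref{nec} shows that (i) implies (iii). So does (ii), since
$$
\|f\|_Y^\rho\le\gamma_M^\rho\|f\|_X^\rho+CM\|f\|_{\ell^\infty}^\rho.
$$
Assume (iii). Then $\delta_M\to0$ and $X\subset B_0$. We claim that $\|f-P_Ef\|_Y\to0$ as $M\to\infty$, uniformly for $\|f\|_X\le1$ and finite $E\supset E_M(f)$.

If wavelets are unconditional for $X$, then $f-P_Ef$ is bounded in $X$ and its coefficients are at most $\delta_M$. The claim follows by cocompactness. If they are unconditional for $Y$, choose $h$ with coefficients supported on a set $A$ of $N$ indices and $\|f-h\|_Y\le2\sigma_N$. Then
$$
f-P_Ef=(I-P_{E\cup A})(f-h)+P_{A\setminus E}f,
$$
so that $\|f-P_Ef\|_Y^\rho\le C\sigma_N^\rho+CN\delta_M^\rho$. We let $M\to\infty$ and then $N\to\infty$.

The claim gives (ii) and $\omega_M\to0$. Proposition \ref{constr} then gives (i) and the convergence of the series. If $X$ has the Fatou property, the profiles are in $X$ by Lemma \ref{unique}(i). The converse follows from Lemma \ref{unique}(ii) with $\mu(n)=(0,0)$.
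\end{proof}

\section{Examples}

We prove Theorem \ref{class}. Let $Z$ be a space from the table, of type $(p,\alpha)$. It has the Fatou property by lower semicontinuity of the quasi-norm (for Lorentz spaces, the one defined through $f^{**}$). We also have the known embeddings
\begin{equation}\label{sand}
b_{p_0,\alpha}\subset Z\subset b_{p_1,\alpha}\qquad\text{if }p_0<p,\text{ and }p_1>p\text{ or }p_1=\infty.
\end{equation}
For Besov spaces they are trivial. For $\dot F^s_{p,a}$ with $p<\infty$ they are due to Franke \cite{Fr} and Jawerth \cite{Jw}. For $p=\infty$ they follow from H\"older's inequality at each scale in the equivalent quasi-norm $\sup_Q(|Q|^{-1}\sum_{Q'\subset Q}|Q'||d_{Q'}|^a)^{1/a}$ of \cite{FJ}, where indices are viewed as dyadic cubes. For Lorentz spaces they follow by real interpolation in $p$ from
$$
\dot B^{d/p_0-d/p}_{p_0,1}\subset L^p\subset\dot B^{d/p_1-d/p}_{p_1,\infty}.
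$$
For $\dot{BV}^m$ the first one follows from \eqref{minmax}. The second is Kolyada's embedding $\dot W^{1,1}\subset\dot B^{1-d+d/p_1}_{p_1,1}$, valid for $d\ge2$ and $1<p_1<d/(d-1)$ \cite{Ko}, applied to mollified derivatives of order $m-1$.

Finally, with $e_1$ the first basis vector and an integer $R$ large enough depending on $n$,
\begin{equation}\label{trans}
\Big\|\sum_{l=1}^n\psi^1(\cdot-Rle_1)\Big\|_Z\sim n^{1/p}.
\end{equation}
For the first two rows of the table this follows from the wavelet characterization. For the other two it holds because distant translates of a Schwartz function are almost disjointly supported.

\step{Existence.} Let $p<q$ and $\alpha<\beta$, and let $0<\theta<\theta_*$. Choose $p<p_1<q_0<q$ and $\beta_0\le\beta$ with $1/p_1-1/q_0=1/\alpha-1/\beta_0=\theta$. Then
$$
X\subset b_{p_1,\alpha}\subset b_{q_0,\beta_0}\subset Y.
$$
We recall the $M$-term estimate for the middle pair, see \cite{K1}. Let $f$ have quasi-norm $1$ in $b_{p_1,\alpha}$, and put $w_j=(\sum_k|d_{(j,k)}|^{p_1})^{\alpha/p_1}$, so that $\sum w_j=1$. Keep the $\lfloor Mw_j\rfloor$ largest coefficients of scale $j$. By \eqref{stech}, the others have $\ell^{q_0}$ quasi-norm at most
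$$
(Mw_j)^{-\theta}w_j^{1/\alpha}=M^{-\theta}w_j^{1/\beta_0}.
$$
The error in $b_{q_0,\beta_0}$ is thus at most $M^{-\theta}$, and keeping more coefficients cannot increase it. Hence $\omega_M\le CM^{-\theta}$ for the pair $(X,Y)$, and Proposition \ref{constr} applies.

\step{Optimality of the exponent.} Consider $u_n=\sum_{l\le n}l^{-\tau}\psi^1_{\la_l(n)}$. By \eqref{sand} it is bounded in $X$ if $\la_l(n)=(0,nle_1)$ and $\tau>1/p$, and also if $\la_l(n)=(nl,0)$ and $\tau>1/\alpha$. By Lemma \ref{unique}(iii), in any decomposition and on a subsequence, $r_{n,L}$ retains at least $L$ of the first $2L$ terms. By \eqref{sand}, its quasi-norm in $Y$ is at least $cL^{1/q_1-\tau}$ in the first case, where $q_1>q$ or $q_1=\infty$, and at least $cL^{1/\beta-\tau}$ in the second. This excludes $\theta>\theta_*$.

\step{Non-existence when $p$ and $\alpha$ are finite.} Here $X\subset B_0$, so by Lemma \ref{nec} it is enough to disprove cocompactness. If $p\ge q$, take $n^{-1/p}$ times the sum in \eqref{trans}. If $\alpha\ge\beta$, take $n^{-1/\alpha}\sum_{j=1}^n\psi^1_{(j,0)}$ and use \eqref{sand}.

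\step{Non-existence when $p$ or $\alpha$ is infinite.} Now the profiles need not be in $B_0$ and need not be weak limits, so another argument is required. We find a bounded sequence $(u_n)$ in $X$ and uniformly bounded linear forms $\Lambda_n$ on $B$ such that
\begin{equation}\label{forms}
\Lambda_n(u_n)=1,\qquad\sup_{g\in G}|\Lambda_n(g\phi)|\to0\quad\text{for each }\phi\in X.
\end{equation}
Then $\Lambda_n(r_{n,L})\to1$ for any choice of profiles in $X$, and \eqref{dec} is impossible.

Suppose that $\alpha=\infty$. Let $a_j(f)$ be the first component of $d_{(j,0)}(f)$, and let $\mathfrak m$ be a Banach limit as $j\to-\infty$. Set
$$
u_n=\sum_{j\in\Z}e^{ij/n}\psi^1_{(j,0)},\qquad\Lambda_n(f)=\mathfrak m\big(e^{-ij/n}a_j(f)\big).
$$
For $f\in B$ and fixed $x$,
$$
a_j(f(\cdot-x))-a_j(f)=\langle g_{(j,0)}^{-1}f,\psi^1(\cdot+2^jx)-\psi^1\rangle\to0\qquad\text{as }j\to-\infty.
$$
Thus $\Lambda_n$ is translation invariant. Dyadic dilations shift $j$, so $|\Lambda_n(gf)|=|\Lambda_n(f)|$ for $g\in G$. The sequences $(e^{ij/n})_j$ are orthonormal for $\mathfrak m$. Bessel's inequality gives $\sum_n|\Lambda_n(f)|^2\le\|f\|^2_{\ell^\infty}$, and \eqref{forms} follows.

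If $p=\infty$ and $\alpha<\infty$, then $X=b_{\infty,\alpha}$. Take distinct $\zeta_n\in\R^d$ with $1\le|\zeta_n|\le2$, and $\chi$ such that $\hat\chi\in C_c^\infty(\R^d\setminus\{0\})$ equals $1$ on this annulus. With an invariant mean $\mathfrak m$ on $\R^d$, set
$$
u_n=e^{i\zeta_n\cdot x},\qquad\Lambda_n(f)=\mathfrak m\big(e^{-i\zeta_n\cdot x}(\chi*f)\big).
$$
Translations preserve $|\Lambda_n|$, and Bessel's inequality gives $\sum_n|\Lambda_n(\phi_{(j,0)})|^2\le\|\chi*\phi_{(j,0)}\|^2_{L^\infty}$. The right side tends to $0$ as $|j|\to\infty$, because $\alpha<\infty$. This yields \eqref{forms} and completes the proof of Theorem \ref{class}. \qed

\begin{remark}
Both conjectures of \cite[\S3]{BCK} are instances of the case $\alpha=\beta$. For $a=\infty$ the sequence proposed there, $\sum_{j=0}^n\psi^1_{(j,0)}$, would not suffice: it equals $\phi-\phi_{(n+1,0)}$ with $\phi=\sum_{j\ge0}\psi^1_{(j,0)}$. The embedding $\dot B^s_{p,q}\subset\dot F^t_{q,b}$ also has $\alpha=\beta$. It must therefore be removed from the lists in \cite{BCK,T2} of pairs satisfying Assumption 1.
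\end{remark}

\section{Stability of the decomposition}

\begin{proof}[Proof of Theorem \ref{stab}]
Assume the three conditions. Since $\delta_M\to0$, Theorem \ref{main} applies to $X\subset B$ and gives a decomposition in $B$ with profiles in $B_0$. It is stable by Lemma \ref{unique}(i) and \eqref{AU}. So $\limsup_n\|r_{n,L}\|_X$ is bounded in $L$, and cocompactness turns smallness in $B$ into smallness in $Y$.

Conversely, assume that stable decompositions exist. Lemma \ref{nec}, applied to $Y$ and to $B$, gives cocompactness and $\delta_M\to0$. In particular $X\subset B_0$. Limits along index sequences belong to $X$ by Lemma \ref{unique}(ii). Suppose that \eqref{AU} fails for every $D$. After extraction, we have for each $i\ge1$ a sequence $(u^i_n)_n$ in the unit ball, with finitely many non-zero limits $\phi^{i,l}$ along orthogonal $\la_{i,l}(n)$, such that
$$
\Big\|\sum_l\phi^{i,l}_{\la_{i,l}(n)}\Big\|_X\ge4^i\qquad\text{for all }n.
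$$
These properties persist if we dilate $u_n^i$ by $2^{ij_n}$ and shift the scale of $\la_{i,l}(n)$ by $ij_n$. For fixed $n$ and $i\ne i'$, \eqref{weak} shows that then $g^{-1}_{\la_{i,l}(n)}u_n^{i'}\rightharpoonup0$ as $j_n\to\infty$. We can therefore take $j_n$ so large that the bounded sequence $u_n=\sum_{i\le n}2^{-i}u_n^i$ has the limit $2^{-i}\phi^{i,l}$ along $\la_{i,l}(n)$, for all $i$ and $l$. Take a stable decomposition of a subsequence. For fixed $i$, Lemma \ref{unique}(ii) shows that $2^{-i}\sum_l\phi^{i,l}_{\la_{i,l}(n)}$ is, on a further subsequence, a sum of distinct terms of this decomposition. Its quasi-norm is at least $2^i$, which contradicts stability.

Finally let $X$ be an asymptotically unconditional Banach space of cotype $\tau<\infty$. Any $N$ vectors of norm at least $\e$ then have a subsum of norm at least $c\e N^{1/\tau}$. If $\delta_M\not\to0$, there are $u_n$ in the unit ball with $n$ coefficients larger than some $\e>0$. Only boundedly many indices are in bounded relative position to a given one. Hence, for any $N$, we can select among these coefficients $N$ orthogonal index sequences. After extraction the limits along them exist and have norm at least $c\e$. For large $N$ this contradicts \eqref{AU}.

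For the same reason, a stable decomposition cannot have infinitely many disjoint finite sets $F$ with $\lim_n\|\sum_{l\in F}\phi^l_{\la_l(n)}\|_X\ge\e$, once we have extracted so that all these limits exist. Thus \eqref{blocks} holds in $X$, and Step 4 of \S2 applies.
\end{proof}

The next result shows that asymptotic unconditionality underlies the settings of \cite{BCK}, \cite{ST} and \cite{AT}.

\begin{prop}
A homogeneous space $X\subset B_0$ with the Fatou property is asymptotically unconditional in each of the following cases.
\begin{enumerate}
\item Wavelets are an unconditional basis of $X$.
\item Opial's inequality $\limsup\|v_n\|_X\le\limsup\|v_n+\phi\|_X$ holds for all $\phi\in X$ and bounded $v_n\rightharpoonup0$.
\item $X=\dot{BV}^m$ and $d\ge2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(u_n)$ be the sequence and $S_n$ the sum in \eqref{AU}.

(i) Define $S_n'$ by replacing each $\phi^l$ by a finite wavelet sum close to it in $X$, and let $E_n=\{\la:|d_\la(S_n')|>\eta\}$. Since $S_n'$ is bounded in $\ell^{\rho/2}$, the $E_n$ have bounded cardinality and $\|S_n'-P_{E_n}S_n'\|_X\le C\eta^{1/2}$. By \eqref{weak}, each element of $E_n$ is in bounded relative position to some $\la_l(n)$, so $P_{E_n}(u_n-S_n)\to0$. Thus $\limsup_n\|S_n-P_{E_n}u_n\|_X$ can be made arbitrarily small, and \eqref{AU} follows.

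(ii) Subtract the terms of $S_n$ from $u_n$ one at a time. By \eqref{weak} this does not change the remaining limits, so $\limsup\|u_n-S_n\|_X\le1$.

(iii) The measures $D^m\phi^l$ have no atoms, since blowing up at an atom would contradict \eqref{weak}. Extract so that the scales of the $\la_l(n)$ keep a fixed order. Extracting again, a fixed ball in the coordinates of $\la_{l'}(n)$, seen in those of a coarser or equal scale $\la_l(n)$, $l\ne l'$, either escapes to infinity or shrinks to a point. Almost norm $D^m\phi^l$ by a continuous field of modulus at most $1$ whose compact support avoids these points. The rescaled fields have disjoint supports for large $n$. Testing $D^mu_n$ against their sum gives $\sum_l\|\phi^l\|_X\le1$, as in \cite{AT} for $m=1$.
\end{proof}

\section{The critical rate and proof of Theorem \ref{third}}

\subsection{Sufficiency}

Let $X\subset Y$ be Banach spaces with $\gamma_M\le CM^{-1/3}$. By Proposition \ref{constr} and Lemmas \ref{unique} and \ref{nec}, it is enough to show that $\omega_M\to0$. As in the theory of quasi-greedy bases \cite{Wo}, we exploit the freedom in $Q_M$ when coefficients are equal in modulus.

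\step{Step 1: equal coefficients.} Let $\|f\|_X\le R$, and let $W$ be a finite set on which $|d_\la(f)|=\eta$, with $0<\eta\le\delta_M/2$. We claim that
\begin{equation}\label{ties}
\|P_Wf\|_Y\le C(R+2)M^{-1/3}.
\end{equation}
Choose $h$ in the unit ball of $X$ with $M$ coefficients larger than $2\delta_M/3$, and put
$$
\tilde f=f+h_{(j,0)}-P_Wh_{(j,0)}.
$$
Both $f$ and $h$ are in $B_0$. So for large $j$ we have $\|\tilde f\|_X\le R+2$, and $E=\{\la:|d_\la(\tilde f)|>\eta\}$ has at least $M$ elements. Both $E$ and $E\cup W$ are sets of largest coefficients of $\tilde f$. Subtracting the two projections gives \eqref{ties}.

\step{Step 2: one block.} Let $\beta_N$ be the supremum of $\|P_Af\|_Y$, over $\|f\|_X\le1$ and sets $A$ of coefficients with ranks in $(N,2N]$. Fix such an $f$, take $M\ge N$ and put $t=\delta_M/(2\delta_N)\le1/2$. The coefficients of $tf$ with these ranks have modulus at most $\delta_M/2$. Let $k=\lceil\sqrt{N\delta_M}\,\rceil$. Split the non-zero ones into at most $2k$ groups, each with at most $N/k+1$ terms whose moduli differ by at most $\delta_M/k$.

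Raise the moduli in one group to their maximum. This changes $tf$ by at most $(N/k+1)\delta_M/k\le C$ in $\ell^1$, hence by a bounded amount in $X$. By \eqref{ties}, every subsum of the modified group has norm at most $CM^{-1/3}$ in $Y$. By convexity the same holds for the original group. Adding the groups and writing $\e_N=N^{1/3}\delta_N$, we obtain
\begin{equation}\label{beta}
\beta_N\le\frac{Ck}{t}M^{-1/3}\le C\frac{\e_N}{\e_M}\Big(N^{-1/3}+\e_M^{1/2}\Big(\frac NM\Big)^{1/6}\Big),\qquad M\ge N.
\end{equation}

\step{Step 3: summation.} The $\e_N$ are positive and bounded. Let $S_i$ be the set of powers of two $N$ with $2^{-i-1}<\e_N\le2^{-i}$. For $N\in S_i$, use \eqref{beta} with $M=\max S_i$, or let $M\to\infty$ in $S_i$ if this set is infinite. This gives
$$
\sum_{N\in S_i}\beta_N\le C\sum_{N\in S_i}N^{-1/3}+C2^{-i/2}.
$$
Summing over the non-empty $S_i$, we get $\sum_m\beta_{2^m}<\infty$. Since $\omega_{2^m}\le\gamma_{2^m}+\sum_{m'\ge m}\beta_{2^{m'}}$, part (i) is proved.

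\subsection{Sequences with small overlaps}

Both counterexamples use the following arrangement. Let $(w^P)_{P\in\cP}$ be a countable family of finitely supported non-negative sequences on $\Z$, which we call {\it patterns}. We assume that $\|w^P\|_{\ell^1}\le4$ and that their supports are disjoint sets of odd powers of $8$. Let $\cP_n$ be finite sets increasing to $\cP$. Let the $z_P(n)$, for $n>0$ and $P\in\cP_n$, be pairwise distinct even powers of $8$, all larger than $1$. We set
$$
w_n=\sum_{P\in\cP_n}w^P(\cdot-z_P(n)),
$$
and extend $w_n$ by zero outside $\Z$.

\begin{lemma}\label{overlap}
Let $j\in\{-2,\dots,2\}$ and $y\in\R$. Unless $(m,j,y)=(n,0,0)$, we have
$$
\sum_{z\in\supp w_n}w_m(2^j(z-y))\le4.
$$
\end{lemma}

\begin{proof}
Let $z_1,z_2$ give non-zero terms, and put $z_i'=2^j(z_i-y)$. Then $2^jz_1+z_2'=2^jz_2+z_1'$, and the four numbers $z_i,z_i'$ have digits $0$ and $1$ in base $8$. If $j\ne0$, clearing denominators and comparing digits gives $z_1=z_2$, so there is only one term.

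If $j=0$, write $z_i=x_i+o_i$ and $z_i'=x_i'+o_i'$ as the sum of an even and an odd power. Comparing digits gives $\{x_1,x_2'\}=\{x_2,x_1'\}$ and $\{o_1,o_2'\}=\{o_2,o_1'\}$. If $z_1'$ and $z_2'$ came from different patterns, we would have $x_1'\ne x_2'$ and $o_1'\ne o_2'$. Then $x_1'=x_1$ and $o_1'=o_1$, which forces $m=n$ and $y=0$. So all the terms come from a single pattern.
\end{proof}

For a bounded set $A\subset B$, the {\it space generated by $A$} has as its unit ball the weakly closed absolutely convex hull of $A$. This ball is weakly compact, so the space is a Banach space with the Fatou property.

\subsection{Sharpness}

We prove part (ii). We may assume that $\xi_M\ge1$. Choose $N_i=k_i^2$, with $k_i$ even, such that $N_{i+1}\ge4N_i$ and
\begin{equation}\label{growth}
\xi_M\ge N_i^{1/3}\qquad\text{whenever }M\ge N_{i+1}/N_i.
\end{equation}

\step{Step 1: the spaces.} Put $c_i=N_i^{-1/3}$. The patterns of {\it stage} $i$ are indexed by $P=(i,a,b)$ with $1\le a,b\le k_i$. Each has two entries, the first equal to $c_i(1+a/k_i)$ and the second to $c_i(1+b/k_i)$. Let $\cP_n$ consist of the stages $i\le n$, and set
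$$
u_n=\sum_zw_n(z)\psi^1(\cdot-ze_1).
$$
Let $X$ be generated by all the $gu_n$ and $g\psi^e$, $g\in G$.

For $i\le n$, the $2N_i$ points of stage $i$ in $\supp w_n$ split into $2k_i$ {\it lines} of $k_i$ points: the first entries with a given $a$, and the second entries with a given $b$. The sequence $w_n$ is constant on each line. For a vector-valued function $h$ on $\supp w_n$ we define the seminorm
$$
[h]_{n,i}=N_i^{-2/3}\sum_{\text{lines }W\text{ of stage }i}\ \min_t\sum_{z\in W}|h(z)-t|.
$$
Let $Y$ be the Banach space of those $f\in B$ for which
$$
\|f\|_Y=\sup_{g\in G}\Big(\|gf\|_{\ell^\infty}+\sup_{i\le n}\big[z\mapsto d_{(0,ze_1)}(gf)\big]_{n,i}\Big)<\infty.
$$

\step{Step 2: the unit ball of $X$.} For $\nu\in\nabla$ of scale $-1$, $0$ or $1$, put $f^\nu(z)=d_\nu(f(\cdot+ze_1))$. The points of $\supp w_n$ are even, so these are distinct wavelet coefficients of $f$. We claim that for $\|f\|_X\le1$ and each $\nu$ and $n$,
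\begin{equation}\label{tv}
f^\nu=tw_n+v\quad\text{on }\supp w_n,\qquad\text{with }|t|\le C,\ \|v\|_{\ell^1}\le C.
\end{equation}
This condition is absolutely convex and weakly closed, so we check it on the generators. For $g\psi^e$ take $t=0$. If $g$ has scale $j$, then $(gu_m)^\nu=0$ unless $|j|\le2$, in which case
$$
(gu_m)^\nu(z)=\sum_{y\in\frac14\Z}\kappa(y)\,w_m(2^j(z-y)),\qquad\kappa(y)=d_\nu\big((g\psi^1)(\cdot+ye_1)\big).
$$
Rapid decay gives $\sum|\kappa(y)|\le C$, and \eqref{tv} follows from Lemma \ref{overlap}.

Next, $\sum_{m\le M}d_m^*(f)$ is a weakly lower semicontinuous norm. It equals $\inf\{\|f_0\|_{\ell^1}+M\|f_1\|_{\ell^\infty}:f=f_0+f_1\}$, so $G$ is uniformly bounded for it. Evaluating it on the generators gives
\begin{equation}\label{delta}
\delta_M\le C\big(N_I^{2/3}M^{-1}+N_{I+1}^{-1/3}\big)\le CM^{-1/3},\qquad N_I\le M<N_{I+1}.
\end{equation}

A translate of $\psi$ expands in wavelets of scales $-1,0,1$ with uniformly summable coefficients. Therefore $\|f\|_Y$ is bounded by a constant times $\|f\|_{\ell^\infty}+\sup[(f_{(j,0)})^\nu]_{n,i}$, the supremum being over $j,\nu,n,i$. In particular \eqref{tv} gives $X\subset Y$.

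\step{Step 3: the rate.} Dyadic dilations permute the wavelets and preserve the norm of $X$. It is thus enough to estimate $[h]_{n,i}$ for $h=(f-Q_Mf)^\nu$ and $\|f\|_X\le1$. Let $\eta=d^*_{M+1}(f)\le\delta_M$. We claim that
\begin{equation}\label{osc}
[h]_{n,i}\le CN_i^{-2/3}\min\{N_i\eta,\sqrt{N_i\eta}\}.
\end{equation}
If $N_i\eta\le1$, this follows from $|h|\le\eta$. Otherwise put $\e=\sqrt{\eta/N_i}\le\eta$. We compare $h$ with $h_0=tw_n\mathbf 1_{\{|t|w_n\le\eta\}}$, which is constant on lines. Where both functions keep the entry, or both discard it, $|h-h_0|\le|v|$. At the other points,
$$
|h-h_0|\le\eta\qquad\text{and}\qquad|v|\ge\big||t|w_n-\eta\big|.
$$
There are at most $C/\e$ points with $|v|\ge\e/2$. If some point of stage $i$ has $\big||t|w_n-\eta\big|<\e/2$, then $|t|c_i\ge\eta/4$. The values of $|t|w_n$ on this stage are then spaced by at least $\eta/(4k_i)$, and each is taken $2k_i$ times. So there are at most $2k_i(1+4k_i\e/\eta)$ such points. Summing over stage $i$ and using $\eta\le C$,
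$$
\sum|h-h_0|\le C+C\eta/\e+2k_i\eta+8N_i\e\le C\sqrt{N_i\eta},
$$
which proves \eqref{osc}.

Now let $N_I\le M<N_{I+1}$ and insert \eqref{delta} in \eqref{osc}. For $i>I$ we get $CN_i^{-1/6}M^{-1/6}\le CM^{-1/3}$. For $i<I$ we get $CN_{I-1}^{1/3}M^{-1/3}\le C\xi_MM^{-1/3}$ by \eqref{growth}. For $i=I$, subadditivity of $\min\{x,\sqrt x\}$ gives the bound
$$
CN_I^{1/6}M^{-1/2}+C(N_I/N_{I+1})^{1/3}.
$$
The first term is at most $CM^{-1/3}$. So is the second if $M\le N_{I+1}/N_I$, and otherwise it is at most $C\xi_MM^{-1/3}$ by \eqref{growth}. Hence $\gamma_M=O(\xi_MM^{-1/3})$.

\step{Step 4: there is no decomposition.} Since $c_i\to0$, the patterns give a decomposition of $(u_n)$ in $B$. Suppose that a subsequence has one in $Y$ with profiles in $B_0$. By Lemma \ref{unique}(iii), after extraction its non-zero terms are the patterns in some order. For each $i$ there is thus $L\ge N_i/2$ such that, for large $n$, $r_{n,L}$ retains exactly half of the patterns of stage $i$. Let $F\subset\{1,\dots,k_i\}^2$ be this half, and let $\pi_W$ be its density in the row or column $W$. Then
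$$
\|r_{n,L}\|_Y\ge N_i^{-2/3}\sum_Wc_ik_i\min\{\pi_W,1-\pi_W\}\ge\frac1{k_i}\sum_W\pi_W(1-\pi_W).
$$
The last expression is the mean variance of $\mathbf 1_F$ along rows plus its mean variance along columns. On a product space this sum is at least the total variance, which is $1/4$. This contradicts \eqref{dec} and proves Theorem \ref{third}. \qed

\section{A uniformly convex counterexample}

We prove Theorem \ref{convex}. The profiles will be the vertices of a tree, and each edge will put two equal coefficients into the two profiles that it joins. Thresholding treats these two coefficients alike, whereas removing finitely many profiles separates them along a whole cut of the tree. In this section $\tilde G$ is the group of all maps $f\mapsto h^rf(h(\cdot-x))$, $h>0$, $x\in\R^d$.

\step{Step 1: the sequence.} Let $\cP$ be the following tree of dyadic intervals. The root is $I_0=[0,1/2)$. If $|I|=2^{-i}$, the children of $I$ are the dyadic intervals of length $2^{-2i}$ in its left half and those of length $2^{-2i-1}$ in its right half. By induction, the vertices of length $2^{-i}$ have total length $2^{-1-\lfloor\log_2i\rfloor}$, so there are at most $2^i/i$ of them.

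Put $c_I=|I|^{2/3}$. The pattern $w^I$ has one entry $c_I$, and one entry $c_J$ for each child $J$ of $I$. Since $|J|\ge|I|^2/2$, we have $\|w^I\|_{\ell^1}\le3|I|^{1/3}$. Hence
\begin{equation}\label{branch}
\sum_{I\in\cP,\ I\supset I^*}\|w^I\|_{\ell^1}\le C\qquad\text{for every }I^*\in\cP.
\end{equation}
Let $\cP_n$ be the first $n$ generations, ordered by left endpoints, with larger intervals first in case of equality. We arrange the patterns as in \S5.2. We take the $z_I(n)$ increasing in this order, and larger than all points of the supports of the $w^I$, $I\in\cP_n$. The pattern of $I$ is then placed inside $(z_I(n),2z_I(n))$. This time $z$ is used as a scale:
$$
u_n=\sum_zw_n(z)\psi^1_{(z,0)}.
$$
Each vertex contributes at most two coefficients, and at most $C2^i/i$ vertices have length $\ge2^{-i}$. Therefore
\begin{equation}\label{decay}
d_M^*(u_n)\le CM^{-2/3}(\log2M)^{-2/3}.
\end{equation}

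\step{Step 2: differences along edges.} For $J\in\cP_n\setminus\{I_0\}$, let $z_J^-<z_J^+$ be the positions in $w_n$ of the entry $c_J$ in the pattern of the parent of $J$ and in that of $J$. With $a_z(f)$ the first component of $d_{(z,0)}(f)$, define
$$
T_nf=\big(a_{z_J^+}(f)-a_{z_J^-}(f)\big)_{J\in\cP_n\setminus\{I_0\}}.
$$
No position is used twice, so $\|T_nf\|_{\ell^p}\le2\|f\|_{\ell^p}$ for $p\ge1$. We claim that
\begin{equation}\label{T}
\|T_n(gu_m)\|_{\ell^1}\le C\qquad\text{for all }m,n\text{ and }g\in\tilde G.
\end{equation}
If $gf=h^rf(h(\cdot-x))$, a change of variables gives
$$
a_z(gu_m)=\sum_{y\in\Z}w_m(z-y)v_y(z),\qquad v_y(z)=\kappa_{h2^{-y}}(2^zx),\qquad\kappa_t(x')=t^r\langle\psi^1(t(\cdot-x')),\psi^1\rangle.
$$
The $\kappa_t$ vanish unless $1/4\le t\le4$, and form a bounded set of Schwartz functions. So at most five values of $y$ contribute. Each $v_y$ is uniformly bounded, and $\sum_z|v_y(z+1)-v_y(z)|\le C$, as one sees by integrating $\nabla\kappa_t$ along the ray through $x$.

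By Lemma \ref{overlap}, the terms with $(m,y)\ne(n,0)$ contribute at most $C$ to \eqref{T}. The remaining term contributes
$$
\sum_Jc_J|v_0(z_J^+)-v_0(z_J^-)|\le\sum_z|v_0(z+1)-v_0(z)|\sum_{J:\ z_J^-\le z<z_J^+}c_J.
$$
Fix $z$ for which the inner sum is not empty, and let $I^*$ be the last vertex with $z_{I^*}(n)\le z$. If $J$ occurs in the inner sum and has parent $I$, then $I^*$ lies between $I$ and $J$ in our order, and so $I^*\subset I$. The inner sum is thus bounded by \eqref{branch}, and \eqref{T} follows.

\step{Step 3: the space $Y$.} We refer to \cite{BL} for complex interpolation. Let $H=\dot H^{d/2-r}=b_{2,2}$, with its $\tilde G$-invariant Hilbert norm. Let $A$ be the space generated by all the $gu_n$ and $g\psi^e$, $g\in\tilde G$. By \eqref{decay}, $b_{1,1}\subset A\subset H$. Set
$$
Z=[A,H]_{1/3},\qquad Y=[A,H]_{2/3}=[Z,H]_{1/2}.
$$
The group $\tilde G$ acts isometrically on both spaces, and $b_{6/5,6/5}\subset Z$. Interpolating the map $(f,f')\mapsto(f+f',f-f')$ gives, in $[A,H]_\theta$ and with $1/p=1-\theta/2$, Clarkson's inequality
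$$
\big(\|f+f'\|^{p'}+\|f-f'\|^{p'}\big)^{1/p'}\le2^{1/p'}\big(\|f\|^p+\|f'\|^p\big)^{1/p}.
$$
So $Z$ and $Y$ are uniformly convex and uniformly smooth. By \eqref{T}, the $T_n$ are uniformly bounded from $A$ to $\ell^1$. They are also uniformly bounded from $H$ to $\ell^2$, and therefore
\begin{equation}\label{TY}
\|T_nf\|_{\ell^{3/2}}\le C\|f\|_Y.
\end{equation}

\step{Step 4: the space $X$.} Let $V$ be $b_{6/5,6/5}$ with the continuous Littlewood-Paley norm. This norm is $\tilde G$-invariant and makes $V$ a subspace of an $L^{6/5}$ space. Put
$$
\cK(t,f)^2=\inf_{f=f_0+f_1}\big(\|f_0\|_V^2+t^2\|f_1\|_H^2\big),\qquad
\|f\|_X^2=\|f\|_Z^2+\sum_{i\ge1}i^{1/6}2^{-i/3}\cK(2^{i/3},f)^2.
$$
Each $\cK(t,\cdot)$ is a quotient norm of the same space $V\oplus_2H$. Thus $X$ is a closed subspace of an $\ell^2$ sum of spaces with common moduli of convexity and smoothness. By Day's theorem \cite{Da} and duality, it is uniformly convex and uniformly smooth. In particular it is reflexive and has the Fatou property.

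If $d_M^*(f)\le CM^{-2/3}(\log2M)^{-\tau}$ for all $M$, summation gives
\begin{equation}\label{split}
\|Q_Mf\|_V+M^{1/3}\|f-Q_Mf\|_H\le CM^{1/6}(\log2M)^{-\tau}.
\end{equation}
For $u_n$ we may take $\tau=2/3$, so $\|u_n\|_X^2\le C+C\sum i^{-7/6}$ is bounded. It follows that $A\subset X$.

On the other hand, $d^*_{2M}(f_0+f_1)\le CM^{-5/6}\|f_0\|_V+CM^{-1/2}\|f_1\|_H$, that is,
$$
d^*_{2M}(f)\le CM^{-5/6}\cK(M^{1/3},f).
$$
Hence \eqref{split} holds with $\tau=1/12$ on the unit ball of $X$. For such $f$ we have $\|f-Q_Mf\|_Z\le1+C\|Q_Mf\|_V$, and so
$$
\|f-Q_Mf\|_Y\le C\|f-Q_Mf\|_Z^{1/2}\|f-Q_Mf\|_H^{1/2}\le C(\log2M)^{-1/12}.
$$
Thus $\gamma_M\to0$. Since $A\subset X\subset Y_0$ and $A$ is dense in $Y$, we also have $Y=Y_0$.

\step{Step 5: there is no decomposition.} By \eqref{decay}, the patterns give a decomposition of $(u_n)$ in $B$. Suppose that a subsequence has one in $Y\subset B_0$, and apply Lemma \ref{unique}(iii). For every large $L$, and large $n$ in a subsequence, $r_{n,L}$ is obtained from $u_n$ by deleting the patterns of a finite set $F\subset\cP$ which contains $I_0$. The maximal intervals $J$ of $\cP\setminus F$ form a finite partition of $I_0$, and each has its parent in $F$. For large $n$, the entry of $T_nr_{n,L}$ at each such $J$ is therefore $c_J$. By \eqref{TY},
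$$
C\|r_{n,L}\|_Y^{3/2}\ge\sum_Jc_J^{3/2}=\sum_J|J|=\frac12.
$$
This contradicts \eqref{dec} and proves Theorem \ref{convex}. \qed

\begin{remark}
A version without Opial's condition is also stated in \cite{ST}, in which the remainder vanishes in the sense of $\Delta$-convergence. For the operators $g_\la$ this means that $\|r_n\|_Y\le\|r_n-\phi_{\mu(n)}\|_Y+o(1)$ for all $\phi\in Y$ and all $\mu(n)$. Our example shows that such a statement cannot hold with a series converging uniformly in $n$. Indeed, suppose that $u_n=\sum_l\phi^l_{\la_l(n)}+r_n$ in this sense. By Step 5 we may assume that $\|r_n\|_Y\ge c>0$. Uniform smoothness then shows that the norming functionals $\Lambda_n$ of $r_n$ satisfy $\sup_\la|\Lambda_n(\psi_\la)|\to0$. As in Lemma \ref{nec}, $r_n$ is within $\e$ of an $M$-term sum with bounded coefficients, where $M$ depends only on $\e$. Hence $\|r_n\|_Y=\Lambda_n(r_n)\to0$, a contradiction.
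\end{remark}

\end{document}
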